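\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\per}{Per}
\DeclareMathOperator{\spn}{span}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zk}{\mathcal{Z}^{\kappa}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Fluctuations of zeros of GWHF]{Gaussian Weyl-Heisenberg functions: sharp charge fluctuations and the classification of hyperuniform zero sets}
\author{Claude}
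\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large scale fluctuations of the zeros of every centered Gaussian Weyl-Heisenberg function with $C^2$ paths. No symmetry or decay of the covariance is assumed.

The total charge in a dilated set $R\Omega$ has variance $O(R)$ exactly when $\Omega$ has finite perimeter. In that case we compute the asymptotic variance and prove a central limit theorem. For disks we prove an uncertainty principle: the asymptotic variance is at least $\zeta(3/2)R/(4\sqrt\pi)$, and only the Gaussian entire function attains this value.

When charges are ignored, the zero set is hyperuniform if and only if the function is the Gaussian entire function, up to an area preserving linear map and a non-vanishing factor. In particular, the zeros of the short-time Fourier transform of complex white noise are hyperuniform exactly for generalized Gaussian windows.
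\end{abstract}

\maketitle

\section{Introduction and Results}
The zeros of the Gaussian entire function (GEF) $\sum_k \xi_k z^k/\sqrt{k!}$ are \emph{hyperuniform}: the variance of their number in a large disk is of smaller order than the area \cite{FH,HKPV}. Haimi, Koliander and Romero \cite{HKR} placed the GEF in a much larger family of random functions with stationary zeros. It includes the short-time Fourier transform of white noise with an arbitrary window, and Gaussian poly-entire functions. These functions need not be analytic, so each zero carries a sign, called its charge.

Two questions arise. How does the total charge in a large set fluctuate? And for which members of the family are the zeros themselves hyperuniform? So far both have been answered only under restrictions on the covariance. We answer them for the whole family.

\subsection{Gaussian Weyl-Heisenberg functions and standing assumptions}
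A \emph{Gaussian Weyl-Heisenberg function} (GWHF) with \emph{twisted kernel} $H$ is a centered, circularly symmetric Gaussian function $F\colon\C\to\C$ with
\[
\E\big[F(z)\overline{F(w)}\big]=H(z-w)\,e^{i\Im(z\bar w)}.
\]
We work under the \emph{standing assumptions} of \cite{HKR}: $H(0)=1$, $|H(z)|<1$ for $z\neq0$, $H$ is $C^2$, and almost every path of $F$ is $C^2$ in the real sense.

The zeros of $F$ are almost surely non-degenerate. The \emph{charge} $\kappa_z=\pm1$ of a zero $z$ is the sign of the Jacobian of $F$ at $z$. The random measures
\[
\Z=\sum_{F(z)=0}\delta_z,\qquad \Zk=\sum_{F(z)=0}\kappa_z\delta_z
\]
are stationary. By \cite[Theorems 1.6 and 1.12]{HKR}, their intensities are
\begin{equation}\label{eq_int}
\rho_1=\frac{\Delta_H+2}{2\pi\sqrt{\Delta_H+1}}\qquad\text{and}\qquad \frac1\pi,
\end{equation}
where $\Delta_H\geq0$ is the determinant of the covariance matrix of $(F,\partial_xF,\partial_yF)(0)$.

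We call $H$ a \emph{generalized Gaussian} if
\begin{equation}\label{eq_gg}
H(z)=e^{-\frac12|Lz|^2+i\ell(z)},\qquad L\in SL_2(\R),\quad \ell\colon\R^2\to\R\text{ linear}.
\end{equation}
Then $F$ has the law of $H(z)G(Lz)$, where $G$ is the GEF, and so $\Z=\Zk$.

\subsection{Fluctuations of charge}
For a unit vector $\tau$, set
\begin{equation}\label{eq_sigma}
\sigma_H(\tau)=\frac1{4\pi^2}\int_\R\frac{|\partial_\tau H(t\tau)-\partial_\tau H(0)\,H(t\tau)|^2}{1-|H(t\tau)|^2}\,dt .
\end{equation}
For a set $\Omega$ of finite perimeter, with reduced boundary $\partial^*\Omega$ and unit normal $\nu$, set
\[
V_H(\Omega)=\int_{\partial^*\Omega}\sigma_H(i\nu)\,d\mathcal H^1 .
\]

\begin{theorem}[Hyperuniformity of charge]\label{th_charge}
Let $F$ be a GWHF satisfying the standing assumptions. Then $0<\sigma_H(\tau)<\infty$ for every $\tau$. Let $\Omega\subset\C$ be a bounded Borel set.
\begin{itemize}
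\item[(a)] If $\Omega$ has finite perimeter, then $\var[\Zk(\Omega)]\leq C_H\per(\Omega)$, and
\[
\lim_{R\to\infty}\tfrac1R\var\big[\Zk(R\Omega)\big]=V_H(\Omega).
\]
\item[(b)] If $\var[\Zk(R\Omega)]=O(R)$ as $R\to\infty$, then $\Omega$ has finite perimeter.
\item[(c)] If $\Omega$ has finite perimeter, then $R^{-1/2}\big(\Zk(R\Omega)-R^2|\Omega|/\pi\big)$ converges in distribution to $N(0,V_H(\Omega))$.
\end{itemize}
\end{theorem}

For disks and radial kernels with polynomial decay, the variance asymptotics are \cite[Theorem 1.14]{HKR}.\footnote{For $H(z)=P(|z|^2)$ and the unit disk, $V_H=\frac1\pi\int_0^\infty 4r^2P'(r^2)^2(1-P(r^2)^2)^{-1}dr$. This is twice the constant in the arXiv version of \cite{HKR}, where the area of $B_1(0)\setminus B_1(w)$ is taken to be $\sim|w|$ instead of $\sim2|w|$. Our value agrees with \cite{FH} for the GEF.} Feldheim, Haimi, Koliander and Romero \cite{FHKR} proved the upper bound $O(R)$ for disks without radiality. They assume that $H$ is $C^6$ and that $H$ and its twisted derivatives up to order two are $O(|z|^{-2})$. They also allow a non-zero mean, which we do not consider, but they obtain neither a limit nor a central limit theorem. For the GEF, asymptotic normality is due to Nazarov and Sodin \cite{NS}, and to Buckley and Sodin \cite{BS} for the increment of the argument along curves.

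As in \cite{FHKR}, we express the charge through a covariant phase gradient. The integral \eqref{eq_sigma} is, up to normalization, the winding variance per unit time of a stationary process on the line, studied in \cite{LEH,BF}. We can dispense with decay hypotheses because twisted kernels are automatically square integrable.

\subsection{An uncertainty principle for charge}
The mean charge does not depend on $H$. Its variance does, and the GEF is extremal.

\begin{theorem}[Minimal charge fluctuations]\label{th_up}
For every GWHF satisfying the standing assumptions,
\[
\lim_{R\to\infty}\tfrac1R\var\big[\Zk(B_R)\big]\geq\frac{\zeta(3/2)}{4\sqrt\pi}.
\]
Equality holds if and only if $H(z)=e^{-|z|^2/2+i\ell(z)}$ with $\ell$ real and linear.
\end{theorem}

This is a second order counterpart of the inequality $\rho_1\geq1/\pi$ of \cite{HKR}.

\subsection{Uncharged zeros}
It was conjectured in \cite[Section 7]{HKR} that $\var[\Z(B_R)]$ also grows like $R$. This was disproved in \cite{FHKR} for the Laguerre kernel $L_1(|z|^2)e^{-|z|^2/2}$ and, by symbolic computation, for $L_n(|z|^2)e^{-|z|^2/2}$ with $2\leq n\leq5$. Two-point functions for all Laguerre kernels are computed in \cite{BMPN}. We show that the conjectured behavior occurs only in the analytic case.

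\begin{theorem}[Classification of hyperuniform zero sets]\label{th_class}
Let $F$ be a GWHF satisfying the standing assumptions. There is $v_H\in[0,\infty)$ such that, for every bounded Borel set $\Omega$,
\[
\lim_{R\to\infty}\tfrac1{R^2}\var\big[\Z(R\Omega)\big]=v_H|\Omega|,
\]
and $R^{-1}\big(\Z(R\Omega)-\rho_1R^2|\Omega|\big)$ converges in distribution to $N(0,v_H|\Omega|)$. Moreover,
\[
v_H=0\iff\Delta_H=0\iff H\text{ is a generalized Gaussian}.
\]
\end{theorem}

The main point is that $v_H>0$ whenever $\Delta_H>0$. Such lower bounds are usually obtained by evaluating one Wiener chaos, as in \cite{FHKR} and, for stationary fields, in \cite{Gass}. We argue differently. If $v_H=0$, then rescaling finitely many Gaussian coordinates of $F$ cannot change the expected total number of zeros. We use this freedom to push $F$ towards a \emph{fold}, where two zeros of opposite charge are created. The expected count then depends on how the fold is approached, which is a contradiction. Testing a variance against few Gaussian coordinates is a known device (see \cite{BMM}); the contribution here is the use of the fold.

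\begin{coro}\label{coro}
\begin{itemize}
\item[(a)] The zeros of the short-time Fourier transform of complex white noise, with a non-zero Schwartz window, are hyperuniform if and only if the window is the exponential of a quadratic polynomial.
\item[(b)] The zeros of a Gaussian poly-entire function of order $q\geq2$, of pure or full type, are not hyperuniform.
\item[(c)] If $\Delta_H>0$, then neither the positive nor the negative zeros are hyperuniform.
\end{itemize}
\end{coro}

\subsection{Organization}
Section \ref{sec_pre} collects background, and Section \ref{sec_prep} studies the second order structure of a GWHF. Section \ref{sec_charge} proves Theorem \ref{th_charge}(a),(b) and Theorem \ref{th_up}. Section \ref{sec_unch} proves the variance statements of Theorem \ref{th_class}, and Section \ref{sec_clt} proves both central limit theorems. Section \ref{sec_app} contains the applications and Section \ref{sec_conc} lists open problems. Three auxiliary lemmas are deferred to Section \ref{sec_aux}.

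\section{Preliminaries}\label{sec_pre}
\subsection{Notation}
We identify $z=x+iy$ with $(x,y)$, and write $dA$ for area measure and $\hat f(k)=\int f(z)e^{-ik\cdot z}dA(z)$. The disk of radius $R$ about $z$ is $B_R(z)$, and $B_R=B_R(0)$. Complex Gaussian variables are always centered and circularly symmetric. An \emph{isonormal process} on a complex Hilbert space is a linear Gaussian family $\xi(u)$ with $\E[\xi(u)\overline{\xi(v)}]=\ip uv$. The Jacobian is $\jac F=-\Im(\partial_xF\,\overline{\partial_yF})$.

\subsection{Kac-Rice formulae}
We use \cite[Proposition 6.5 and Theorems 6.2--6.4]{AW}; see also \cite[Lemma 3.3]{HKR}. Let $G$ be a complex Gaussian field on the plane with $C^2$ paths and $\E|G(z)|^2>0$ for all $z$. Its zeros are almost surely non-degenerate and have intensity
\begin{equation}\label{eq_kr1}
\frac{\E\big[\,|\jac G(z)|\;\big|\;G(z)=0\big]}{\pi\,\E|G(z)|^2}.
\end{equation}
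Let $G,G'$ be two such fields, jointly Gaussian, of unit variance and possibly equal. Put $K=\E[G(z)\overline{G'(w)}]$. On the set where $|K|<1$, pairs of zeros $(z,w)$ have intensity
\begin{equation}\label{eq_kr2}
\frac{\E\big[\,|\jac G(z)\jac G'(w)|\;\big|\;G(z)=G'(w)=0\big]}{\pi^2(1-|K|^2)}.
\end{equation}
If zeros are weighted by their charges, the absolute values around the Jacobians are dropped. We call \eqref{eq_kr2} and its signed version \emph{two-point functions}.

\subsection{Sets of finite perimeter}
We use the following facts \cite{AFP,Gal}. A bounded Borel set $\Omega$ has finite perimeter if and only if $|\Omega\triangle(\Omega+h)|=O(|h|)$. In that case
\begin{equation}\label{eq_cov}
R\,\big|\Omega\triangle(\Omega+h/R)\big|\leq\int_{\partial^*\Omega}|h\cdot\nu|\,d\mathcal H^1,
\end{equation}
and the left side converges to the right side as $R\to\infty$. For every disk $B$, the relative isoperimetric inequality states that $\min(|B\cap\Omega|,|B\setminus\Omega|)^{1/2}\leq C\per(\Omega;B)$.

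\section{Preparatory Calculations with GWHF}\label{sec_prep}
\subsection{Windows}
Let $\HH=L^2(\R^2)$, whose elements we view as functions of $t\in\R$ with values in $L^2(\R)$. Let $\xi$ be isonormal on $\HH$. The unitary operators $W(z)u(t)=e^{ix(t+y)}u(t+2y)$ satisfy
\begin{equation}\label{eq_weyl}
W(z)W(w)=e^{i\Im(z\bar w)}W(z+w).
\end{equation}
Their generators are $A_1u=itu$ and $A_2u=2u'$. Put
\[
\|u\|_*=\|u\|+\sum_a\|A_au\|+\sum_{a,b}\|A_aA_bu\|,\qquad D_1=\partial_x+iy,\qquad D_2=\partial_y-ix.
\]

\begin{lemma}\label{lem_window}
Let $F$ satisfy the standing assumptions. There is a unit vector $g\in\HH$ with $\|g\|_*<\infty$ such that $F$ has the law of $z\mapsto\xi(W(z)g)$. The map $z\mapsto W(z)g$ is $C^2$ in norm, $H(z)=\ip{W(z)g}g$, and $D_a[W(z)g]=W(z)A_ag$.
\end{lemma}
\begin{proof}
On the closed span of the variables $F(w)$ in $L^2(\mathbb P)$, the rule $F(w)\mapsto e^{i\Im(z\bar w)}F(z+w)$ defines a strongly continuous family of unitary operators obeying \eqref{eq_weyl}. By the Stone-von Neumann theorem \cite[Chapter 1]{Fol}, this family is equivalent to the action of $W$ on $L^2(\R;\mathfrak h)$, for some closed subspace $\mathfrak h\subset L^2(\R)$. Let $g$ correspond to $F(0)$.

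For Gaussian variables, almost sure convergence implies convergence in mean square. Hence $W(z)g$ is $C^2$ in norm. So $g$ is in the domain of $A_a$, and \eqref{eq_weyl} gives $D_a[W(z)g]=W(z)A_ag$. This function is $C^1$, so $A_ag$ is in the domain of $A_b$.
\end{proof}

From now on $F(z)=\xi(W(z)g)$. Replacing $\xi$ by $\xi\circ W(w)$ preserves its law, and turns the \emph{jet} $(F,D_1F,D_2F)(z)$ into a unimodular multiple of the jet at $z+w$. All stationarity claims below follow from this.

The numbers $\partial_aH(0)=\ip{A_ag}g$ are imaginary. Replacing $g$ by $W(w)g$ multiplies $H$, and in law $F$, by $e^{2i\Im(z\bar w)}$. This changes neither the zeros and their charges, nor $\Delta_H$, nor $\sigma_H$. We may therefore assume that
\begin{equation}\label{eq_norm}
\nabla H(0)=0,\qquad\text{that is,}\qquad g\perp A_1g,\ A_2g .
\end{equation}
A \emph{window} is a unit vector with $\|g\|_*<\infty$ that satisfies \eqref{eq_norm}.

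\begin{lemma}\label{lem_decay}
For $u,v\in\HH$, the function $f(z)=\ip{W(z)u}v$ is in $C_0(\C)\cap L^2(\C)$, with $\|f\|_\infty\leq\|u\|\|v\|$ and $\|f\|_2\leq\sqrt\pi\|u\|\|v\|$. If $A_2v\in\HH$, then $y\mapsto f(\cdot+iy)$ is continuous with values in $L^2(\R)$.
\end{lemma}
\begin{proof}
We have $f(z)=e^{ixy}\int e^{ixt}\ip{u(t+2y)}{v(t)}\,dt$. Plancherel's theorem in $x$, followed by integration in $y$, gives the $L^2$ bound. Decay at infinity holds for Schwartz functions and extends by density. If $A_2v\in\HH$, then $v$ is a bounded function of $t$, and the last claim also follows from Plancherel's theorem.
\end{proof}

For windows $g,g'$, let $\eps_{g,g'}(z)=\sum|\ip{W(z)u}{v}|$, where $u\in\{g,A_1g,A_2g\}$ and $v\in\{g',A_1g',A_2g'\}$. Write $\eps=\eps_{g,g}$. The function $\eps_{g,g'}(z-w)$ bounds the covariances between the jets of the two fields at $z$ and $w$. By Lemma \ref{lem_decay}, $\eps_{g,g'}$ depends continuously on $(g,g')$ as an element of $C_0\cap L^2$.

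\begin{lemma}\label{lem_indep}
Let $g$ be a window and $E_0=\spn_\C(g,A_1g)$.
\begin{itemize}
\item[(a)] $W(z)g\notin E_0$ for $z\neq0$.
\item[(b)] $A_1^2g-rA_2g\notin E_0$ for every real $r$.
\item[(c)] $\Delta_H=0$ if and only if $A_2g\in E_0$, if and only if $H$ is a generalized Gaussian.
\item[(d)] $1-|H(z)|^2\asymp\min(1,|z|^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that $e^{ix(t+y)}g(t+2y)=(\alpha+\beta t)g(t)$. If $y=0$, then $x\neq0$ and $e^{ixt}-\alpha-\beta t$ has discrete zeros, so $g=0$. Let $y\neq0$. If $\beta=0$, then $|\alpha|=1$ and $\|g(t)\|$ is periodic, which is impossible. If $\beta\neq0$, then for almost every $t$ the sequence $\|g(t+2ny)\|$, $n\geq0$, is square summable. Each term is the previous one times $|\alpha+\beta(t+2ny)|$, and these factors are non-zero and tend to infinity. Hence $g(t)=0$ almost everywhere, a contradiction.

(b) Otherwise $2rg'=(-t^2+\beta t+\alpha)g$ for some $\alpha,\beta\in\C$. If $r=0$, this forces $g=0$. If $r\neq0$, then $\|g(t)\|$ is a multiple of $\exp(-t^3/(6r)+O(t^2))$, which is not square integrable.

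(c) The number $\Delta_H$ is the Gram determinant of $g,A_1g,A_2g$, and $g,A_1g$ are independent. This gives the first equivalence. If $A_2g\in E_0$, then $g'=(\alpha+\beta t)g$. By \eqref{eq_norm}, $g(t)=e^{-(a+ib)t^2/2}g(0)$ with $a>0$ and $b\in\R$. A Gaussian integral gives $H(z)=\exp(-ay^2-(x-2by)^2/(4a))$, which has the form \eqref{eq_gg}. Conversely, \eqref{eq_gg} implies $\Z=\Zk$, so $\Delta_H=0$ by \eqref{eq_int}.

(d) Near $0$ we have $1-|H(z)|^2=\|xA_1g+yA_2g\|^2+o(|z|^2)$. This quadratic form is positive definite because $\Im\ip{A_1g}{A_2g}=-1$. Away from $0$, use (a) and Lemma \ref{lem_decay}.
\end{proof}

\subsection{Structure factors}
Throughout, $M$ denotes either $\Zk$, or $\Z$ under the additional assumption $\Delta_H>0$. Nothing is lost, since $\Z=\Zk$ when $\Delta_H=0$.

For Section \ref{sec_clt} we need uniform estimates. We therefore consider windows $g_n$ with $\|g_n-g\|_*\to0$, such that the fields $F_n(z)=\xi(W(z)g_n)$ have $C^2$ paths. Objects attached to $F_n$ carry the index $n$. Since $H_n\to H$ uniformly and locally in $C^2$, Lemma \ref{lem_indep}(d) holds uniformly for large $n$. Also $\Delta_{H_n}\to\Delta_H$.

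\begin{prop}\label{prop_sf}
The following statements hold for $M$, and uniformly for $M_n$ with $n$ large.
\begin{itemize}
\item[(a)] The two-point function is bounded. That of $M_n$ converges to that of $M$ off the diagonal.
\item[(b)] There is $r_0$ with the following property. For $g',g''\in\{g,g_n\}$ and $|z-w|\geq r_0$, the two-point function of the corresponding pair of measures differs from the product of their intensities by $O(\eps_{g',g''}(z-w)^2)$.
\item[(c)] There is a bounded continuous function $S^M\geq0$, tending to $\rho_1$ at infinity, such that for all bounded, compactly supported real Borel functions $\varphi$,
\begin{equation}\label{eq_sf}
\var[M(\varphi)]=\frac1{4\pi^2}\int|\hat\varphi|^2S^M\,dA .
\end{equation}
\end{itemize}
\end{prop}
\begin{proof}
(a) At a zero, $\jac F=-\Im(D_1F\,\overline{D_2F})$, and conditioning does not increase Gaussian variances. With Lemma \ref{lem_indep}(d), this bounds \eqref{eq_kr2} for $|z-w|\geq1$.

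Now let $w=0$ and $z=r\tau$ with $|\tau|=1$ and $r<1$. Under the conditioning, $\partial_\tau F(0)$ equals $\partial_\tau F(0)-(F(z)-F(0))/r$. By Taylor's formula in $\HH$, this variable has standard deviation $O(r)$. The same holds for $\partial_\tau F(z)$. Since $\jac F=-\Im(\partial_\tau F\,\overline{\partial_{i\tau}F})$, H\"older's inequality shows that the numerator of \eqref{eq_kr2} is $O(r^2)$. The denominator is $\asymp r^2$. Convergence holds because \eqref{eq_kr2} is continuous in the covariances.

(b) The two-point function is a function $\Lambda(\Sigma)$ of the $3\times3$ matrix $\Sigma$ of covariances between the two jets, with the covariance of each jet as a parameter. The value $\Lambda(0)$ is the product of the intensities. Changing the sign of one jet shows that $\Lambda(-\Sigma)=\Lambda(\Sigma)$. So it suffices to know that $\Lambda$ is smooth near $0$, jointly with the parameters.

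For $M=\Zk$, Wick's formula shows that $\Lambda$ is a polynomial in the covariances and their conjugates, divided by a power of $1-|K|^2$. For $M=\Z$ the jets are non-degenerate. Then $\Lambda$ is the integral of a function of polynomial growth against the joint Gaussian density restricted to a subspace, and is again smooth.

(c) Let $c(z-w)$ be the two-point function of $M$ minus the squared intensity. By (a), (b) and Lemma \ref{lem_decay}, $c\in L^1$. Since $\var[M(\varphi)]=\rho_1\int\varphi^2+\iint\varphi(z)\varphi(w)c(z-w)$, we can take $S^M=\rho_1+\hat c$.
\end{proof}

We write $S$ for $S^{\Z}$ and $S^\kappa$ for $S^{\Zk}$.

\subsection{The phase current}
Define the stationary vector field $j=(j_1,j_2)$ by $j_a=\Im(D_aF/F)$. Away from the zeros, $j=\nabla\arg F+(y,-x)$. The zeros are non-degenerate, so $j$ is locally integrable, and Stokes' theorem gives
\begin{equation}\label{eq_curl}
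\partial_xj_2-\partial_yj_1=2\pi\big(\Zk-\tfrac1\pi dA\big)
\end{equation}
almost surely, in the sense of distributions. By \eqref{eq_norm}, $D_aF(z)$ is independent of $F(z)$, so $\E j=0$.

\begin{lemma}\label{lem_current}
Let $C_{ab}(z)=\E[j_a(z)j_b(0)]$. The following statements hold for $F$, and uniformly for $F_n$ with $n$ large.
\begin{itemize}
\item[(a)] $\E[|j(z)||j(0)|]\lesssim\max(1,|z|^{-1})$.
\item[(b)] $C_{ab}$ is continuous off the origin. It is $O(\log(e/|z|))$ for $|z|\leq1$, and $O(\eps(z)^2)$ for $|z|\geq1$.
\item[(c)] With $k^\perp=(k_2,-k_1)$, we have $4\pi^2S^\kappa(k)=\sum_{a,b}k_a^\perp k_b^\perp\hat C_{ab}(k)$. In particular,
\begin{equation}\label{eq_k2}
S^\kappa(k)\lesssim\min(1,|k|^2).
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Let $d=1-|H(z)|^2$. Given $F(0)$, the variable $F(z)$ has variance $d$. Hence $\E|F(z)F(0)|^{-3/2}\lesssim d^{-3/4}$, and H\"older's inequality gives (a).

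For (b), apply Lemma \ref{lem_quot} with $X=F(z)$, $X'=D_aF(z)$, $Y=F(0)$ and $Y'=D_bF(0)$. In its notation, $K,p,q,s$ are all $O(\eps(z))$. Also $p=\E[X'\,\overline{(Y-\bar KX)}]=O(\sqrt d)$, and likewise $q=O(\sqrt d)$. Finally, $\psi(1-d)\lesssim\log(e/d)$ and $\psi'(1-d)\leq1/d$. Together with Lemma \ref{lem_indep}(d), this gives (b). In particular, $C_{ab}\in L^1$.

For (c), test \eqref{eq_curl} against $\varphi\in C_c^\infty$, compute the variance, and compare with \eqref{eq_sf}.
\end{proof}

\section{Charge Fluctuations}\label{sec_charge}
\subsection{The asymptotic variance}
\begin{prop}\label{prop_line}
For every unit vector $\nu$,
\[
\frac1{2\pi}\int_\R S^\kappa(t\nu)\,\frac{dt}{t^2}=\sigma_H(i\nu)\in(0,\infty).
\]
\end{prop}
\begin{proof}
A rotation of a GWHF is a GWHF with the rotated kernel, so we may assume that $i\nu=1$. Let $u(y)=\int_\R C_{11}(x+iy)\,dx$. By Lemma \ref{lem_current}(b),
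\[
|C_{11}(x+iy)|\lesssim 1_{|x|\leq1}\log(e/|x|)+\eps(x+iy)^2 .
\]
By Lemma \ref{lem_decay}, the right side depends continuously on $y$ in $L^1(dx)$. Hence $u$ is continuous. It is integrable, and its Fourier transform is $\hat C_{11}(0,t)=4\pi^2S^\kappa(0,t)/t^2$, which is integrable by \eqref{eq_k2}. Fourier inversion gives
\[
u(0)=2\pi\int_\R S^\kappa(0,t)\,t^{-2}\,dt .
\]

We compute $u(0)$ by integrating by parts, as in \cite{BF}. Let $h$ be the restriction of $H$ to the real axis. There, Lemma \ref{lem_quot} applies with $K=h$, $p=h'$, $q=-h'$ and $s=-h''$. We use the identities $\psi(v)+v\psi'(v)=1/(1-v)$ and $2(\Re w)^2=\Re(w^2)+|w|^2$ to obtain
\[
C_{11}(x)=\frac{|h'|^2}{1-|h|^2}-\frac12\frac{d}{dx}\Big[\Re(h'\bar h)\,\psi(|h|^2)\Big],\qquad x\neq0 .
\]
The bracket is $O(|x|\log(1/|x|))$ near $0$, and it vanishes at infinity. Thus $u(0)=4\pi^2\sigma_H(1)$. In particular $\sigma_H(1)$ is finite, and it is positive because $h$ is not constant.
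\end{proof}

\begin{proof}[Proof of Theorem \ref{th_charge}(a),(b)]
By \eqref{eq_k2}, Lemma \ref{lem_perim} applies to $T=S^\kappa$. Together with \eqref{eq_sf} and Proposition \ref{prop_line}, it gives (a).

For (b), choose $k_0$ such that $S^\kappa(k)\geq\rho_1/2$ for $|k|\geq k_0$. By \eqref{eq_sf},
\[
\var[\Zk(R\Omega)]\gtrsim R^2\int_{|k|\geq k_0R}|\hat1_\Omega|^2\,dA .
\]
So the hypothesis gives $\int_{|k|\geq r}|\hat1_\Omega|^2\,dA=O(1/r)$. Summing over dyadic annuli,
\[
|\Omega\triangle(\Omega+h)|\lesssim\int\min(1,|h|^2|k|^2)\,|\hat1_\Omega(k)|^2\,dA(k)=O(|h|).
\]
Hence $\Omega$ has finite perimeter.
\end{proof}

\subsection{The uncertainty principle}
\begin{proof}[Proof of Theorem \ref{th_up}]
We keep the normalization \eqref{eq_norm}. Let $h_\theta(r)=H(re^{i\theta})$ and $f(r)=e^{-r^2/2}$. Since $H(-z)=\overline{H(z)}$,
\[
V_H(B_1)=\frac1{2\pi^2}\int_0^{2\pi}\mathcal E(h_\theta)\,d\theta,\qquad\text{where}\quad\mathcal E(h)=\int_0^\infty\frac{|h'|^2}{1-|h|^2}\,dr .
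\]
We have $\mathcal E(f)=\sum_{n\geq1}\int_0^\infty r^2e^{-nr^2}dr=\frac{\sqrt\pi}4\zeta(3/2)$. So the claimed bound is $\mathcal E(f)/\pi$.

\smallskip\noindent{\bf Step 1.} \emph{(Convexity).}
Let $h=h_\theta$ and $a=f'/(1-f^2)$. Expanding $|h'-a(1-|h|^2)|^2\geq0$ gives
\begin{align*}
\frac{|h'|^2}{1-|h|^2}&\geq2a\Re h'-a^2(1-|h|^2)\\
&=\frac{f'^2}{1-f^2}+2a\Re(h-f)'+2a^2f\,\Re(h-f)+a^2|h-f|^2 .
\end{align*}
We integrate the second term by parts. There are no boundary terms: $a=O(1/r)$ and $h-f=O(r^2)$ near $0$, and $a$ decays at infinity. A direct computation gives
\[
a'-a^2f=f(r)\,\omega(r^2),\qquad\text{where}\quad\omega(s)=\frac{s-1+e^{-s}}{(1-e^{-s})^2}.
\]
Therefore
\begin{equation}\label{eq_tangent}
\mathcal E(h_\theta)\geq\mathcal E(f)+2\int_0^\infty\omega(r^2)f\,(f-\Re h_\theta)\,dr+\int_0^\infty a^2|h_\theta-f|^2\,dr .
\end{equation}

\smallskip\noindent{\bf Step 2.} \emph{(Angular average).}
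Expand $g(t)=\sum_n\phi_n(t)u_n$, where $u_n\in L^2(\R)$ and the $\phi_n$ are the orthonormal Hermite functions scaled so that $\phi_0$ is a multiple of $e^{-t^2/4}$. By the Laguerre connection \cite[Theorem 1.104]{Fol}, the average of $\ip{W(re^{i\theta})\phi_m}{\phi_n}$ over $\theta$ is $\delta_{mn}L_n(r^2)e^{-r^2/2}$. Hence the average of $h_\theta$ is $\sum_n\|u_n\|^2L_n(r^2)f(r)$, with $\sum_n\|u_n\|^2=1$. The average of the middle term of \eqref{eq_tangent} is thus
\[
\sum_{n\geq1}\|u_n\|^2\int_0^\infty\omega(s)\big(1-L_n(s)\big)e^{-s}s^{-1/2}\,ds .
\]
The exchange of sum and integral is allowed because $|L_n(s)|e^{-s/2}\leq1$. By Lemma \ref{lem_lag}, the sum is non-negative. This proves the inequality. In case of equality, the last term of \eqref{eq_tangent} vanishes for almost every $\theta$, so $H(z)=e^{-|z|^2/2}$. Undoing \eqref{eq_norm} gives the stated extremizers.
\end{proof}

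\section{Uncharged Zeros}\label{sec_unch}
By \eqref{eq_sf} and dominated convergence,
\begin{equation}\label{eq_vol}
\frac{\var[M(R\Omega)]}{R^2}=\frac1{4\pi^2}\int|\hat1_\Omega(k)|^2S^M(k/R)\,dA(k)\longrightarrow S^M(0)|\Omega| .
\end{equation}
So $v_H=S(0)$. If $\Delta_H=0$, then $S=S^\kappa$ and $v_H=0$ by \eqref{eq_k2}. In view of Lemma \ref{lem_indep}(c), it remains to show that $v_H>0$ when $\Delta_H>0$. We assume $\Delta_H>0$ for the rest of this section.

\subsection{A sum rule}
The vectors $e_0=g$ and $e_1=A_1g/\|A_1g\|$ form an orthonormal basis of $E_0$. Let $\Pi$ be the orthogonal projection onto $E_0^\perp$, and let $k_i(z)=\ip{W(z)g}{e_i}$. For $b=(b_0,b_1)\in[0,1]^2$, set
\[
f^b(z)=\Pi W(z)g+b_0k_0(z)e_0+b_1k_1(z)e_1,\qquad F^b(z)=\xi(f^b(z)).
\]
Thus $F^b$ is obtained from $F$ by rescaling the variables $F(0)$ and $\partial_xF(0)$. It has $C^2$ paths.

Let $\rho^b(z)$ be the expression \eqref{eq_kr1} for $F^b$. By Lemma \ref{lem_indep}(a), $f^b(z)\neq0$ for $z\neq0$. Hence $\rho^b(z)$ is continuous on $\{z\neq0\}\times[0,1]^2$. The covariance matrices of the jets of $F^b$ and $F$ at $z$ differ by $O(\eps(z)^2)$, and \eqref{eq_kr1} is a smooth function of a non-degenerate jet covariance. Therefore
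\begin{equation}\label{eq_far}
|\rho^b(z)-\rho_1|\lesssim\eps(z)^2\qquad\text{for large $|z|$, uniformly in $b$}.
\end{equation}

\begin{lemma}\label{lem_sum}
If $v_H=0$, then $\int_\C(\rho^b-\rho_1)\,dA=0$ for all $b\in(0,1]^2$.
\end{lemma}
\begin{proof}
For such $b$, $\rho^b$ is continuous on $\C$, so the integral converges by \eqref{eq_far}. Define
\[
\Phi_w=\prod_{i=0,1}b_i^{-2}\exp\big(-(b_i^{-2}-1)\,|\xi(W(w)e_i)|^2\big).
\]
These variables are bounded and jointly stationary with $\Z$. Moreover, $\Phi_0$ is the density of the law of $F^b$ with respect to that of $F$. Hence
\[
\cov[\Z(B_R),\Phi_w]=\int_{B_R}\big(\rho^b(z-w)-\rho_1\big)\,dA(z).
\]
With $Y_R=\int_{B_R}\Phi_w\,dA(w)$, it follows that $|B_R|^{-1}\cov[\Z(B_R),Y_R]\to\int(\rho^b-\rho_1)\,dA$.

As in Proposition \ref{prop_sf}(b), $\cov[\Phi_w,\Phi_0]$ is a smooth even function of the matrix $(\ip{W(w)e_i}{e_{i'}})_{i,i'}$ near $0$, and it vanishes at $0$. So it is $O(\eps(w)^2)$ for large $|w|$, and $\var[Y_R]=O(R^2)$. If $v_H=0$, the Cauchy-Schwarz inequality gives $\cov[\Z(B_R),Y_R]=o(R^2)$.
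\end{proof}

\subsection{Approaching a fold}
We write $f^0$ and $\rho^0$ for the objects with $b=(0,0)$.

\begin{prop}\label{prop_fold}
There are $\delta>0$ and a non-constant function $N\colon(0,\infty)\to[1,2]$ such that, for every $\beta>0$,
\[
\lim_{t\downarrow0}\int_{B_\delta}\rho^{(t^2,\beta t)}\,dA=\int_{B_\delta}\rho^0\,dA+N(\beta).
\]
The integral on the right may be infinite.
\end{prop}
\begin{proof}
Fix $\beta$, and write $f=f^{(t^2,\beta t)}$ and $\rho=\rho^{(t^2,\beta t)}$. Subscripts $x,y,X,Y$ denote derivatives. Implied constants may depend on $\beta$.

\smallskip\noindent{\bf Step 1.} \emph{(A form of the Kac-Rice density).}
For vectors $a,a'$ in a Hilbert space carrying an isonormal process $\eta$, let $\Theta(a,a')=\E|\Im(\eta(a)\overline{\eta(a')})|$. This is positively homogeneous in each argument. It vanishes when $a,a'$ are real multiples of one vector. By Cauchy-Schwarz,
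\begin{equation}\label{eq_lip}
|\Theta(a,a')-\Theta(c,c')|\leq\|a-c\|\|a'\|+\|c\|\|a'-c'\| .
\end{equation}
In the exterior square of $\HH$ we have $\ip{f\wedge u}{f\wedge v}=\|f\|^2\ip uv-\ip uf\ip fv$. This is $\|f\|^2$ times the covariance of $\xi(u)$ and $\xi(v)$ given $\xi(f)=0$. So \eqref{eq_kr1} reads
\[
\rho=\frac{\Theta_f}{\pi\|f\|^4},\qquad\text{where}\quad\Theta_f=\Theta(f\wedge f_x,f\wedge f_y).
\]
Consequently,
\begin{equation}\label{eq_split}
\rho=\frac{\|f^0\|^4}{\|f\|^4}\,\rho^0+\frac{\Theta_f-\Theta_{f^0}}{\pi\|f\|^4}.
\end{equation}
Since $\|f\|^2=\|f^0\|^2+t^4|k_0|^2+\beta^2t^2|k_1|^2$, the first term increases to $\rho^0$ as $t\downarrow0$. Its integral converges by monotone convergence. It remains to treat the second term.

\smallskip\noindent{\bf Step 2.} \emph{(Domination).}
Let $u=\Pi A_2g$ and $v=\frac12\Pi A_1^2g$. By Lemma \ref{lem_indep}(b),(c), $u\neq0$ and $v\notin\R u$. Hence $\|yu+x^2v\|\asymp|y|+x^2$. Since $f^0(0)=f^0_x(0)=0$, Taylor's formula gives
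\begin{equation}\label{eq_taylor}
f^0=yu+x^2v+o(|y|+x^2),\quad f^0_x=2xv+O(|y|)+o(|x|),\quad f^0_y=u+O(|z|).
\end{equation}
Also $k_0(0)=1$, $k_1(0)=0$, and $\partial_xk_1(0)=\|A_1g\|=:c>0$.

Choose $\delta<1$ such that $\|f^0\|\asymp|y|+x^2$ and $|k_0|\geq1/2$ on $B_\delta$. Put $s=|y|+x^2+t^2$ and $\gamma=f-f^0$. On $B_\delta$ we have $t+|z|\lesssim\sqrt s\lesssim1$, and
\[
\|\gamma\|\lesssim t\sqrt s,\qquad\|\gamma_x\|+\|\gamma_y\|\lesssim t,\qquad\|f\|\asymp s,
\]
\[
\|f^0\|\lesssim s,\qquad\|f_x\|+\|f^0_x\|\lesssim\sqrt s,\qquad\|f_y\|\lesssim1 .
\]
It follows that
\[
\|f\wedge f_x-f^0\wedge f^0_x\|\lesssim ts,\qquad\|f\wedge f_y-f^0\wedge f^0_y\|\lesssim t\sqrt s,
\]
while $\|f\wedge f_y\|\lesssim s$ and $\|f^0\wedge f^0_x\|\lesssim s^{3/2}$. By \eqref{eq_lip}, $|\Theta_f-\Theta_{f^0}|\lesssim ts^2$. So the second term of \eqref{eq_split} is $O(t/s^2)$.

Substitute $x=tX$ and $y=t^2Y$, which has Jacobian $t^3$. The resulting integrand is $O\big((1+|Y|+X^2)^{-2}\big)$, and this bound is integrable on $\R^2$.

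\smallskip\noindent{\bf Step 3.} \emph{(The limit).}
Fix $(X,Y)$. By \eqref{eq_taylor}, $(t^{-2}f,t^{-1}f_x,f_y)\to(m,m_X,m_Y)$, where
\[
m(X,Y)=e_0+\beta cXe_1+Yu+X^2v .
\]
The same holds for $f^0$ with $m^0=Yu+X^2v$. Both $m^0\wedge m^0_X=2XY\,u\wedge v$ and $m^0\wedge m^0_Y=-X^2\,u\wedge v$ are real multiples of $u\wedge v$, so $\Theta_{m^0}=0$. By dominated convergence, the integral of the second term of \eqref{eq_split} tends to
\[
N(\beta):=\int_{\R^2}\frac{\Theta_m}{\pi\|m\|^4}\,dX\,dY .
\]
By Step 1, this is the expected number of zeros of the field $\xi(m(X,Y))$.

\smallskip\noindent{\bf Step 4.} \emph{(Counting the zeros of the model).}
Multiply the equation $\xi(m(X,Y))=0$ by $\overline{\xi(u)}/|\xi(u)|$. The real part determines $Y$ in terms of $X$. The imaginary part reads
\[
\eta_0+\beta c\,\eta_1X+\eta_2X^2=0,\qquad\text{where}\quad\eta_2=\Im\big(\xi(v)\overline{\xi(u)}\big)/|\xi(u)| .
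\]
Here $\eta_0,\eta_1$ are real $N(0,1/2)$ variables, and $\eta_0,\eta_1,\eta_2$ are independent, because $e_0,e_1\perp u,v$. Since $v\notin\R u$, we have $\eta_2\neq0$ almost surely. Therefore
\[
N(\beta)=2\,\mathbb P\big[\beta^2c^2\eta_1^2>4\eta_0\eta_2\big].
\]
This lies in $[1,2]$. It tends to $1$ as $\beta\to0$ and to $2$ as $\beta\to\infty$.
\end{proof}

\begin{proof}[Proof that $v_H>0$]
Suppose that $v_H=0$. Apply Lemma \ref{lem_sum} with $b=(t^2,\beta t)$, and let $t\downarrow0$. Outside $B_\delta$ we use continuity, \eqref{eq_far} and dominated convergence. Inside $B_\delta$ we use Proposition \ref{prop_fold}. We obtain
\[
\int_\C(\rho^0-\rho_1)\,dA+N(\beta)=0\qquad\text{for every }\beta>0 .
\]
The integral lies in $(-\infty,+\infty]$ and does not depend on $\beta$, while $N$ is finite and not constant. This is a contradiction.
\end{proof}

\section{Asymptotic Normality}\label{sec_clt}
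We approximate $F$ by fields with finite range of dependence, a strategy that goes back to Cuzick \cite{Cuz} and is used for windings in \cite{BF}. We treat two cases together:
\begin{itemize}
\item $M=\Zk$, $\Omega$ has finite perimeter, and $a_R=R$;
\item $M=\Z$, $\Delta_H>0$, and $a_R=R^2$.
\end{itemize}
When $\Delta_H=0$, the limit law in Theorem \ref{th_class} is degenerate and follows from \eqref{eq_vol}.

\begin{proof}[Proof of the central limit theorems in Theorems \ref{th_charge} and \ref{th_class}]\hfill

\smallskip\noindent{\bf Step 1.} \emph{(Windows of finite range).}
Consider the functions $u(t,t')=\alpha(t-t')\beta(t')$ with $\alpha,\hat\beta\in C_c^\infty(\R)$. For two such functions,
\[
\ip{W(z)u}{\tilde u}=e^{ixy}\int e^{ixr}\alpha(r+2y)\overline{\tilde\alpha(r)}\,dr\int e^{ixr}\beta(r)\overline{\tilde\beta(r)}\,dr,
\]
which has compact support in $z$. These functions span a dense subspace of the Schwartz class. By truncation and mollification, the Schwartz class is dense for $\|\cdot\|_*$.

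Approximate $g$ by unit vectors from this span, and restore \eqref{eq_norm} by applying $W(w_n)$ with $w_n\to0$. We obtain Schwartz windows $g_n\to g$ whose kernels $H_n$ have compact support. Each $F_n$ is smooth, satisfies the standing assumptions, and has finite range of dependence.

\smallskip\noindent{\bf Step 2.} \emph{(The error is small).}
Let $\Gamma_n$ be the covariance measure of the stationary signed measure $M-M_n$, and let $n$ be large. The local second moments of $\Z+\Z_n$ are uniformly bounded, by Proposition \ref{prop_sf}(a). So $|\Gamma_n|$ is uniformly bounded on compact sets. By Proposition \ref{prop_sf}(b), the tails of $|\Gamma_n|$ are uniformly small. Hence the functions $T_n=\hat\Gamma_n\geq0$ are uniformly bounded and equicontinuous, and \eqref{eq_sf} holds for $M-M_n$ with $T_n$ in place of $S^M$.

Fix a non-zero $\varphi\in C_c^\infty$. The derivatives of $F_n$ up to order two converge to those of $F$ in mean square, locally uniformly. By Gaussianity, $\E\|F_n-F\|_{W^{2,4}(B)}^4\to0$ for every disk $B$. By the Sobolev embedding, $F_n\to F$ in $C^1(B)$ in probability. The zeros of $F$ are non-degenerate, so $M_n(\varphi)\to M(\varphi)$ in probability. The second moments also converge, by Proposition \ref{prop_sf}(a) and dominated convergence. So the convergence holds in $L^2$, and $\int|\hat\varphi|^2T_n\,dA\to0$. Since $\hat\varphi\neq0$ almost everywhere, equicontinuity gives $T_n\to0$ pointwise.

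We claim that
\begin{equation}\label{eq_err}
\lim_{n\to\infty}\lim_{R\to\infty}a_R^{-1}\var\big[(M-M_n)(R\Omega)\big]=0 .
\end{equation}
For $M=\Z$, the inner limit is $T_n(0)|\Omega|$, as in \eqref{eq_vol}. For $M=\Zk$, we have $T_n\leq2S^\kappa+2S_n^\kappa\lesssim\min(1,|k|^2)$ uniformly in $n$. Then \eqref{eq_err} follows from Lemma \ref{lem_perim} and dominated convergence.

By \eqref{eq_err}, the limit variances of $M_n$ converge to that of $M$, and it suffices to prove the theorem for each $F_n$. From now on we assume that $F$ has finite range.

\smallskip\noindent{\bf Step 3.} \emph{(Localization).}
Let $\chi_\alpha=\chi(\cdot-\alpha)$, $\alpha\in\mathbb Z^2$, be a smooth partition of unity with $\chi$ supported in $B_1$. Let $U=R\Omega$.

For $M=\Z$, put $X_\alpha=\Z(\chi_\alpha1_U)-\rho_1\int_U\chi_\alpha\,dA$ and $U_\alpha=U\cap B_1(\alpha)$.

For $M=\Zk$, put
\[
X_\alpha=\Zk(\chi_\alpha1_U)-\frac1\pi\int_U\chi_\alpha\,dA+\frac1{2\pi}\int_U\big(j_2\,\partial_x\chi_\alpha-j_1\,\partial_y\chi_\alpha\big)\,dA .
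\]
By \eqref{eq_curl}, this expression only changes sign when $U$ is replaced by its complement. Let $U_\alpha$ be the smaller in area of $B_1(\alpha)\cap U$ and $B_1(\alpha)\setminus U$. The relative isoperimetric inequality gives $|U_\alpha|\lesssim|U_\alpha|^{1/2}\lesssim\per(U;B_1(\alpha))$.

In both cases the $X_\alpha$ are centered and $m$-dependent for a fixed $m$. Their sum is $M(U)-\E M(U)$, and
\[
|X_\alpha|\leq\mu(U_\alpha),\qquad\sum_\alpha|U_\alpha|\lesssim a_R,\qquad\text{where}\quad\mu=C\big(\Z+(1+|j|)\,dA\big).
\]
The random measure $\mu$ is stationary. By Proposition \ref{prop_sf}(a) and Lemma \ref{lem_current}(a), $\E[\mu(B_4)^2]<\infty$.

\smallskip\noindent{\bf Step 4.} \emph{(Truncation).}
For $\lambda\geq0$, let $\vartheta(r)=r1_{r>\lambda}$. By stationarity,
\begin{align*}
\E\big[X_\alpha^21_{|X_\alpha|>\lambda}\big]&\leq\E\int_{U_\alpha}\vartheta\big(\mu(B_2(z))\big)\,d\mu(z)=|U_\alpha|\;\E\int_{[0,1)^2}\vartheta\big(\mu(B_2(z))\big)\,d\mu(z)\\
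&\leq|U_\alpha|\;\E\big[\mu(B_4)^21_{\mu(B_4)>\lambda}\big].
\end{align*}
Let $Y_\alpha$ be the centered version of $X_\alpha1_{|X_\alpha|\leq a_R^{1/4}}$. The last estimate with $\lambda=a_R^{1/4}$, together with $m$-dependence, gives $\var[\sum(X_\alpha-Y_\alpha)]=o(a_R)$. With $\lambda=0$ it gives $\sum\E|Y_\alpha|^3\lesssim a_R^{5/4}=o(a_R^{3/2})$.

By \cite[Theorem 2.6]{CS}, for a centered $m$-dependent field on $\mathbb Z^2$ whose sum has variance $\sigma^2$, the Kolmogorov distance from the normalized sum to $N(0,1)$ is at most $C_m\sigma^{-3}\sum\E|Y_\alpha|^3$. We know that $\sigma^2/a_R$ converges. If the limit is positive, this bound finishes the proof. If it is zero, there is nothing to prove.
\end{proof}

\section{Examples and applications}\label{sec_app}
\begin{proof}[Proof of Corollary \ref{coro}]
(a) By \cite[Lemma 6.1]{HKR}, the transform is a GWHF satisfying the standing assumptions, after a linear change of variables and multiplication by a non-vanishing factor. By \cite[Theorem 1.11]{HKR}, $\rho_1=1/\pi$ exactly for the stated windows. By \eqref{eq_int}, $\rho_1=1/\pi$ is equivalent to $\Delta_H=0$, so Theorem \ref{th_class} applies.

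(b) These functions are weighted versions of GWHF \cite[Section 6]{HKR}. By \cite[Theorem 1.8]{HKR}, $\pi\rho_1$ equals $q-\frac12+\frac1{4q-2}$ for pure type and $\frac12(q+\frac1q)$ for full type. Both numbers exceed $1$ when $q\geq2$, so $\Delta_H>0$.

(c) The two point processes are $\frac12(\Z\pm\Zk)$. Their variances in $B_R$ are $\frac14v_H|B_R|+o(R^2)$, by Theorems \ref{th_charge} and \ref{th_class}.
\end{proof}

\section{Conclusions and outlook}\label{sec_conc}
For centered GWHF, hyperuniformity of the charge is universal, whereas hyperuniformity of the zeros characterizes the analytic case. We leave three questions open. First, our proof that $v_H>0$ gives no explicit bound, and one would like to compare $v_H$ with the intensity of the negative zeros. Second, we do not know whether Theorem \ref{th_up} extends to all shapes, in the form $V_H(\Omega)\geq\frac{\zeta(3/2)}{4\pi}|\Omega|^{1/2}$. Third, we have not examined whether the decay hypothesis of \cite{FHKR} can also be removed in the presence of a non-zero mean.

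\section{Auxiliary results}\label{sec_aux}
\subsection{Quotients of Gaussians}
The next formula is essentially due to Kahane; see \cite[Lemma 2.1]{BF}. We include a short proof. Let $\psi(v)=\sum_{n\geq0}v^n/(n+1)$.

\begin{lemma}\label{lem_quot}
Let $X,Y,X',Y'$ be jointly Gaussian, with $\E|X|^2=\E|Y|^2=1$ and $\E[X'\bar X]=\E[Y'\bar Y]=0$. Put $K=\E[X\bar Y]$, $p=\E[X'\bar Y]$, $q=\E[X\bar Y']$ and $s=\E[X'\bar Y']$. If $|K|<1$, then
\[
\E\Big[\Im\frac{X'}X\;\Im\frac{Y'}Y\Big]=\frac12\Re\Big[s\bar K\,\psi(|K|^2)+pq\bar K^2\psi'(|K|^2)-\frac{p\bar q}{1-|K|^2}\Big].
\]
\end{lemma}
\begin{proof}
By \cite[Lemma 3.5.2]{HKPV}, $\cov[\log|X|^2,\log|Y|^2]=\mathrm{Li}_2(|K|^2)$, and $\mathrm{Li}_2'=\psi$. Apply this to $X+\lambda X'$ and $Y+\mu Y'$, for small complex $\lambda,\mu$. Their variances have vanishing gradient at $\lambda=\mu=0$, and their covariance is $K+\lambda p+\bar\mu q+\lambda\bar\mu s$. The Wirtinger derivatives $\partial_\lambda\partial_{\bar\mu}$ and $\partial_\lambda\partial_\mu$ at the origin give
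\[
\E\Big[\frac{X'}X\,\overline{\Big(\frac{Y'}Y\Big)}\Big]=s\bar K\psi+pq\bar K^2\psi',\qquad
\E\Big[\frac{X'}X\,\frac{Y'}Y\Big]=p\bar q\,\big(\psi+|K|^2\psi'\big)=\frac{p\bar q}{1-|K|^2}.
\]
Differentiation under the expectation is valid in the sense of distributions in $(\lambda,\mu)$. It is then valid pointwise, because the differentiated products are bounded in $L^{5/4}(\mathbb P)$ near the origin and so have continuous expectations. Finally, $\Im a\,\Im b=\frac12\Re(a\bar b-ab)$.
\end{proof}

\subsection{Fourier transforms of indicator functions}
\begin{lemma}\label{lem_perim}
Let $\Omega$ be bounded and of finite perimeter. Let $T$ be continuous on $\R^2$, with $|T(k)|\leq\min(1,|k|^2)$. Then
\[
m_R(T):=\frac1{4\pi^2R}\int|\hat1_{R\Omega}|^2\,T\,dA\longrightarrow m(T):=\frac1{2\pi}\int_{\partial^*\Omega}\int_\R T(t\nu)\,\frac{dt}{t^2}\,d\mathcal H^1
\]
as $R\to\infty$, and $|m_R(T)|\leq C\per(\Omega)$ for all $R>0$.
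\end{lemma}
\begin{proof}
Regard $m_R$ and $m$ as even positive measures, and let $T_h(k)=1-\cos(k\cdot h)$. Then
\[
m_R(T_h)=\tfrac R2\,|\Omega\triangle(\Omega+h/R)|,\qquad m(T_h)=\tfrac12\int_{\partial^*\Omega}|h\cdot\nu|\,d\mathcal H^1 .
\]
By \eqref{eq_cov}, $m_R(T_h)\leq\frac12|h|\per(\Omega)$ and $m_R(T_h)\to m(T_h)$.

The average of $T_h$ over a standard Gaussian vector $h$ is $w(k)=1-e^{-|k|^2/2}\asymp\min(1,|k|^2)$. This gives the uniform bound. Next, average the identity
\[
\cos(k\cdot a)\,T_h(k)=\tfrac12T_{a+h}(k)+\tfrac12T_{a-h}(k)-T_a(k)
\]
over the same $h$. By dominated convergence, the Fourier transforms of the finite measures $w\,m_R$ converge pointwise to that of $w\,m$. By L\'evy's continuity theorem, $w\,m_R\to w\,m$ weakly. The function $T/w$ is bounded, and it is continuous except at the origin, which is not an atom of $w\,m$. Hence $m_R(T)\to m(T)$.
\end{proof}

\subsection{An inequality for Laguerre polynomials}
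\begin{lemma}\label{lem_lag}
Let $\omega(s)=(s-1+e^{-s})/(1-e^{-s})^2$. For all $n\geq1$,
\[
\int_0^\infty\omega(s)\big(1-L_n(s)\big)e^{-s}s^{-1/2}\,ds\geq\frac{\sqrt\pi-\sqrt2}2>0 .
\]
\end{lemma}
\begin{proof}
With $q=1-e^{-s}$, we have $s=\sum_{k\geq1}q^k/k$ and $\omega=\frac12+\sum_{k\geq1}q^k/(k+2)$. Hence $\frac12\leq\omega\leq\frac12+s$. So $\omega=\frac{1+s}2+e(s)$ with $|e(s)|\leq s/2$.

The generating function of the Laguerre polynomials gives
\[
\int_0^\infty L_n(s)\,s^{\gamma-1}e^{-s}\,ds=\Gamma(\gamma)\,\frac{(1-\gamma)(2-\gamma)\cdots(n-\gamma)}{n!}.
\]
For $n\geq1$, this is at most $\frac12\Gamma(\frac12)$ when $\gamma=\frac12$, and it is negative when $\gamma=\frac32$. So the term $\frac{1+s}2$ contributes at least $\frac14\Gamma(\frac12)+\frac12\Gamma(\frac32)=\frac{\sqrt\pi}2$.

The $L_n$ are orthonormal for $e^{-s}ds$, and $L_0=1$. By Cauchy-Schwarz, the contribution of $e$ is at most $\sqrt2\,\big(\frac14\int_0^\infty se^{-s}ds\big)^{1/2}=\frac{\sqrt2}2$ in absolute value.
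\end{proof}

\end{document}
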